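\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ra}{R^{\mathrm a}}

\title{Land and Infinite Debt Rollover\\ without the Cass Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirano and Toda prove that when rent growth lies between the autarky interest rate and income growth, every equilibrium of an overlapping generations economy has a land bubble, is Pareto efficient, and supports infinite debt rollover. I give a short, self-contained proof of the full theorem. Efficiency follows from revealed preference: measured in units of land, the largest transfer in a Pareto improvement is at best a trade that the market offered and the household declined. The argument needs neither the Cass criterion nor a curvature bound, and it extends to strictly quasi-concave preferences.
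\end{abstract}

\section{Introduction}

Why is an economy efficient if its government never has to repay its debt? \citet{HT26} study this question in an overlapping generations (OLG) model with land. Write $\Ra$ for the autarky interest rate, $G_r$ for the growth rate of rent, and $G$ for the growth rate of income. Their main theorem (their Theorem~2) says that if $\Ra<G_r<G$, then equilibria exist, and each one carries a nonnegligible land bubble, is Pareto efficient, and leaves room for perpetual public debt.

Income has infinite present value in these equilibria, so the first welfare theorem is unavailable. The original proof rests on two substantial results. Existence and the bubble come from the Bubble Necessity Theorem of \citet{HT25} and its companion existence theorem. Efficiency comes from the \citet{Cass72} criterion, which is proved by localizing a Pareto improvement, expanding indifference curves to second order, and telescoping the reciprocals of a quadratic recursion. To apply the criterion, one must then bound consumption away from zero and extract a uniform curvature constant from the implicit function theorem.

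This paper proves the theorem from first principles and replaces the whole Cass argument with one observation. Take a proposed Pareto improvement, and measure what it takes from the young in units of land. Suppose the largest amount taken is $\theta$ units, from generation $t$. That generation pays $\theta P_t$, where $P_t$ is the land price. Because its successor pays no more than $\theta$ units, it receives at most $\theta P_{t+1}$ in old age. But it could have obtained this much, and the rent as well, by buying $\theta$ more units of land, and it strictly preferred not to. It is therefore worse off. If there is no largest amount, the same comparison applies to a limit of generations, because the land price is never negligible relative to income.

I also prove existence, bubble necessity, and rollover directly, so the proof relies only on elementary analysis. As a by-product, strict quasi-concavity can replace the second-order condition on utility. For completeness, I include the other theorem of \citet{HT26}, which rules out rollover when the land share stays away from zero. Its three conclusions follow from a single chain of inequalities.

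\subsection{Related literature}

This paper draws on three strands of literature. The first concerns efficiency in OLG economies. \citet{BS80} and \citet{OZ80} adapt the Cass criterion to exchange economies, and \citet{Dognini26} gives a recent treatment. The link between nonvanishing saving and efficiency is known. The closest results besides \citet{HT26} are those of \citet[Theorem~4 and Proposition~4]{BLP25} for a dividend-paying asset and \citet{Dognini25} for money, both of which build on the Cass criterion. \citet{Bloise08} needs only minimal assumptions on fundamentals, but he characterizes improvements that survive a uniform destruction of resources, rather than all Pareto improvements. Examining the largest ratio of two sequences is a familiar device from Perron--Frobenius theory, which \citet{AP91} apply to the efficiency of stationary allocations. My contribution is to use this device, with the land price as the denominator, on equilibria that need not be stationary or convergent.

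Second, the remaining steps are condensed versions of known arguments about bubbles. Existence by truncation is standard \citep{BS80,Wilson81,HT25}. The mechanism that keeps the land price from collapsing is that of \citet{HT25}. \citet[Theorem~2]{BLP25} generalize it by showing that a region of low prices is absorbing, and I run that argument backward in time. The product formula for the bubble is due to \citet{Montrucchio04}. The exchange of a bubble for public debt goes back to \citet{Tirole85} and \citet{OZ88}, and I use the construction in \citet{HT26}.

Finally, \citet{Homburg91} and \citet{Rhee91} connect a nonvanishing land share to efficiency, and \citet{SW97} connect finite aggregate wealth to the absence of bubbles. Like the original, my proof of the land-share theorem is the usual proof of the first welfare theorem. The saving there is modest and comes from applying it once, directly to the economy with debt.

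\section{Environment}\label{sec:model}

The model is that of \citet{HT26}.

\subsection{Agents and land}

There is one good at each date $t=0,1,\dotsc$. Each of at most countably many agents $i$ lives over a finite or infinite interval of dates, receives non-asset income $e_{it}\ge0$, and consumes $c_{it}\ge0$. Both are zero outside the agent's life. One unit of land pays rent $r_t\ge0$, with $r_t>0$ infinitely often. Initial landholdings $x_{i,-1}\ge0$ sum to one and vanish for agents born after date $0$.

In \citet{HT26}, incomes and rents are competitive factor payments from a static constant-returns technology with inelastic inputs. They do not depend on saving, so I take them as given. Output is $Y_t=\sum_ie_{it}+r_t\in(0,\infty)$, and an allocation is \emph{feasible} if $\sum_ic_{it}\le Y_t$ for all $t$.

\subsection{Equilibrium and government debt}

Land trades at the ex-dividend price $P_t>0$. Land and one-period government bonds both earn
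\begin{equation*}
    R_t=(P_{t+1}+r_{t+1})/P_t.
\end{equation*}
Put $q_0=1$ and $q_{t+1}=q_t/R_t$. The government issues debt $D_0\ge0$, pays $D_0x_{i,-1}$ to agent $i$, and thereafter only refinances, so $D_t=D_0/q_t$.

Agents may hold long or short positions. The value $A_{it}$ of agent $i$'s portfolio obeys
\begin{equation}
    c_{it}+A_{it}=e_{it}+R_{t-1}A_{i,t-1}, \label{eq:budget}
\end{equation}
where the last term is replaced by $(P_0+r_0+D_0)x_{i,-1}$ at the agent's first date. Solvency means $A_{it}\ge0$ at the last date of a finite life, and $\liminf_tq_tA_{it}\ge0$ for an infinite life. In an \emph{equilibrium}, agents optimize and the markets for goods, land, and bonds clear. The case $D_0>0$ is called \emph{positive infinite debt rollover}. Unless debt is mentioned, $D_0=0$.

\subsection{Land bubbles}

Since $q_tP_t=q_{t+1}P_{t+1}+q_{t+1}r_{t+1}$, the sequence $q_tP_t$ is nonincreasing and
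\begin{equation}
    B_0\coloneqq P_0-\sum_{t=1}^\infty q_tr_t=\lim_{t\to\infty}q_tP_t\ge0. \label{eq:bubble}
\end{equation}
Because rent is positive infinitely often, $q_tP_t>B_0$ for every $t$. The equilibrium is \emph{bubbly} when $B_0>0$ and \emph{fundamental} otherwise.

\section{When rollover is impossible}

Suppose only that each agent's preferences are locally nonsatiated in the norm $\sum_tq_t|c_t|$, on the plans for which this norm is finite.

\begin{thm}[\citealp{HT26}, Theorem~1]\label{thm:share}
If $\liminf_{t}r_t/Y_t>0$, then all equilibria are fundamental and Pareto efficient, and there is no equilibrium with positive infinite debt rollover.
\end{thm}

The reason is that private wealth exceeds the present value of output by exactly $B_0+D_0$. When that present value is finite, nonsatiated agents would demand more than is produced unless both terms vanish. Appendix~\ref{subsec:proof_share} gives the details.

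\section{When rollover is possible}

Now let agents live for two periods. Generation $t$ consists of a mass $N_t>0$ of identical agents with incomes $e_t^y>0$ when young and $e_{t+1}^o\ge0$ when old. The initial old, of mass $N_{-1}>0$, share the land equally and prefer more date-$0$ consumption to less.

\subsection{Bubbles, efficiency, and rollover}

The following is the welfare regularity assumption of \citet{HT26}.

\begin{asmp}\label{asmp}
There is a positive sequence $\{\lambda_t\}$ with the following properties.
\begin{enumerate}
\item\label{item:growth} $N_{t+1}/N_t\to G_N$, $\lambda_{t+1}/\lambda_t\to G_e$, and $(\alpha_t,\beta_t)\coloneqq(e_t^y,e_t^o)/\lambda_t\to(e^y,e^o)$. The limits are finite, with $G_N,G_e,e^y>0$ and $e^o\ge0$.
\item\label{item:utility} Generation $t$ maximizes $U(c_t^y/\lambda_t,c_{t+1}^o/\lambda_{t+1})$ for a continuous, quasi-concave $U:\R_+^2\to[-\infty,\infty)$. On $\R_{++}^2$, the function $U$ is $C^2$, $\nabla U\gg0$, and $\langle w,\nabla^2U\,w\rangle<0$ for all $w\ne0$ orthogonal to $\nabla U$.
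\item\label{item:inada} The ratio $\cR\coloneqq U_1/U_2$ extends continuously to $\R_{++}\times\R_+$. As $y\downarrow0$, $\cR(y,z)\to\infty$ uniformly for $z$ in compact subsets of $\R_{++}$.
\end{enumerate}
\end{asmp}

Part~\ref{item:growth} implies their long-run growth assumption. Income growth, rent growth, and the autarky interest rate are
\begin{equation*}
    G=G_NG_e,\qquad G_r=\limsup_{t\to\infty}r_t^{1/t},\qquad \Ra=G_e\cR(e^y,e^o).
\end{equation*}
A bubbly equilibrium is \emph{asymptotically bubbly} if $\liminf_tP_t/(N_te_t^y)>0$.

\begin{thm}[\citealp{HT26}, Theorem~2]\label{thm:main}
Under Assumption~\ref{asmp} and $\Ra<G_r<G$, the following hold.
\begin{enumerate}
\item An equilibrium exists.
\item Every equilibrium is asymptotically bubbly.
\item Every equilibrium is Pareto efficient.
\item Given any equilibrium and any $D_0\in(0,B_0]$, the same allocation and interest rates arise in an equilibrium in which the debt $D_0$ is rolled over forever.
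\end{enumerate}
\end{thm}

Appendix~\ref{subsec:proof_main} proves the four parts in four steps. For the bubble, fix a rate between $\Ra$ and $G_r$. The return on land must exceed this rate infinitely often to keep up with rent. At those dates land cannot be cheap, since the allocation would then be near autarky and the return near $\Ra$. At the other dates the land price loses ground to income, so it starts out higher still. The resulting lower bound on the price produces the bubble, and it also allows the limit in the efficiency argument described in the introduction.

\subsection{The role of curvature}

Second derivatives enter the proof only to show that a household's optimum is unique. They can therefore be dispensed with.

\begin{cor}\label{cor:strict}
Theorem~\ref{thm:main} remains true if the last sentence of Assumption~\ref{asmp}\ref{item:utility} is weakened to require that, on $\R_{++}^2$, the function $U$ is $C^1$ and strictly quasi-concave with $\nabla U\gg0$.
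\end{cor}

Strictness cannot be dropped. Let $N_t=2^t$, $\lambda_t=1$, $(e_t^y,e_t^o)=(4,0)$, $r_t=1/4$, and $U(y,z)=u(y)+z$. Take $u$ smooth and concave with $u'>0$, $u'(0+)=\infty$, $u'=2$ on $[1,2]$, and $u'(4)=1/2$. Then $(\Ra,G_r,G)=(1/2,1,2)$. For each $\kappa\in[2,11/4]$, the prices $P_t=\kappa2^t+1/4$ give $R_t=2$ and $c_t^y\in[1,2]$, so they form an equilibrium. Raising $\kappa$ benefits the initial old and leaves all other budget sets unchanged. The equilibria with $\kappa<11/4$ are thus inefficient.

\section{Conclusion}

When land remains valuable relative to income, any transfer from young to old can be compared with a purchase of land that households have already turned down. This comparison explains why the bubbly equilibria of \citet{HT26} are efficient, and it requires no estimate of how sharply indifference curves bend.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:share}}\label{subsec:proof_share}

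Take an equilibrium with $D_0\ge0$. By \eqref{eq:bubble} and the hypothesis, $M\coloneqq\sum_tq_tY_t<\infty$. Define wealth by $W_i\coloneqq\sum_tq_te_{it}+(P_0+r_0+D_0)x_{i,-1}$, so that $\sum_iW_i=M+B_0+D_0$.

Any plan with cost $\sum_tq_tc_{it}\le W_i$ is affordable, because \eqref{eq:budget} makes the terminal or limiting value of $q_tA_{it}$ equal to $W_i-\sum_tq_tc_{it}\ge0$. A plan that agent $i$ strictly prefers to the equilibrium plan therefore costs more than $W_i$. By local nonsatiation, a weakly preferred plan costs at least $W_i$. Hence every feasible allocation $(c'_{it})$ that leaves nobody worse off satisfies
\begin{equation*}
    M\ge\sum_i\sum_tq_tc'_{it}\ge\sum_iW_i=M+B_0+D_0.
\end{equation*}
The equilibrium allocation is one such allocation, so $B_0=D_0=0$. A Pareto improvement would make the second inequality strict, which is impossible. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof_main}

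I first record the textbook fact that a point of tangency is the unique optimum on a budget line.

\begin{lem}\label{lem:tangent}
Let $y,z,p,v>0$ and $v=p\cR(y,z)$. If $\theta\ne0$ and $(y-\theta p,z+\theta v)\in\R_+^2$, then $U(y-\theta p,z+\theta v)<U(y,z)$.
\end{lem}

\begin{proof}
The function $h(s)\coloneqq U(y-s\theta p,z+s\theta v)$ has $h'(0)=0$ and hence $h''(0)<0$. For small $s>0$, quasi-concavity gives $\min\{h(0),h(1)\}\le h(s)<h(0)$.
\end{proof}

Write $\Lambda_t\coloneqq N_t\lambda_t$, $n_t\coloneqq N_{t+1}/N_t$, and
\begin{equation*}
    p_t\coloneqq\frac{P_t}{\Lambda_t},\qquad
    d_t\coloneqq\frac{r_t}{\Lambda_t},\qquad
    v_t\coloneqq\frac{P_{t+1}+r_{t+1}}{N_t\lambda_{t+1}}=n_t(p_{t+1}+d_{t+1}).
\end{equation*}
A member of generation $t$ who buys $x/N_t$ units of land obtains utility $U(\alpha_t-xp_t,\beta_{t+1}+xv_t)$. Positive prices form an equilibrium exactly when $x=1$ is always optimal, since the goods market then clears by the budget constraints. With $(y_t,z_t)\coloneqq(\alpha_t-p_t,\beta_{t+1}+v_t)$, optimality of $x=1$ is equivalent to
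\begin{equation}
    y_t>0\quad\text{and}\quad v_t=p_t\cR(y_t,z_t). \label{eq:euler}
\end{equation}
Sufficiency is Lemma~\ref{lem:tangent}. For necessity, the derivative of utility in $x$ has the sign of $v_t-p_t\cR$. If $y_t=0$, Assumption~\ref{asmp}\ref{item:inada} makes it negative for all $x$ just below $1$, so $x=1$ is not optimal. Thus $y_t>0$, and the derivative vanishes at $x=1$.

\begin{step}
Existence.
\end{step}

Given $v_t>0$, the map $p\mapsto p\cR(\alpha_t-p,\beta_{t+1}+v_t)$ is continuous on $[0,\alpha_t)$ and runs from $0$ to $\infty$. Hence some $p_t\in(0,\alpha_t)$ solves \eqref{eq:euler}. For each $k$, set $p_t^k=\alpha_t$ for $t>k$ and solve \eqref{eq:euler} backward for $t=k,\dots,0$. Along a diagonal subsequence, $p_t^k\to p_t\in[0,\alpha_t]$, and hence $v_t^k\to v_t$, for every $t$.

Suppose $v_t>0$. Then $p_t<\alpha_t$, since otherwise Assumption~\ref{asmp}\ref{item:inada} would give $v_t^k=p_t^k\cR(y_t^k,z_t^k)\to\infty$. So \eqref{eq:euler} holds in the limit at date $t$. It forces $p_t>0$, and therefore $v_{t-1}>0$ if $t\ge1$. Since $v_t>0$ at the infinitely many dates with $r_{t+1}>0$, backward induction gives $p_t>0$ and \eqref{eq:euler} at every date.

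\begin{step}
Every equilibrium is asymptotically bubbly.
\end{step}

Fix any equilibrium. Since $\Lambda_{t+1}/\Lambda_t\to G>G_r$, the root test gives $\sum_td_t<\infty$. Together with $p_t<\alpha_t$, this shows that $(y_t,z_t,p_t,v_t)$ is bounded. Choose $\rho\in(\Ra,G_r)$ and let $S\coloneqq\{t:R_t>\rho\}$.
\begin{enumerate}[label=(\alph*)]
\item \emph{$S$ is infinite.} Otherwise $P_{t+1}+r_{t+1}\le\rho P_t$ eventually, so $P_t$ and $r_t$ are $O(\rho^t)$, contradicting $\rho<G_r$.
\item \emph{$\inf_{t\in S}p_t>0$.} Otherwise $p_t\to0$ along dates in $S$ that tend to infinity. Along them $y_t\to e^y>0$, so $\cR(y_t,z_t)$ is bounded, and \eqref{eq:euler} gives $v_t\to0$. Then $z_t\to e^o$ and $R_t=(\lambda_{t+1}/\lambda_t)\cR(y_t,z_t)\to\Ra<\rho$, contradicting $t\in S$.
\item \emph{$p_t\ge p_{t+1}$ for all large $t\notin S$.} Indeed, $P_{t+1}/P_t\le\rho<\Lambda_{t+1}/\Lambda_t$.
\end{enumerate}
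For large $t$, (a) and (c) give $p_t\ge p_s$, where $s$ is the first date in $S$ with $s\ge t$. By (b), $\varepsilon\coloneqq\inf_tp_t>0$. Thus $P_t/(N_te_t^y)=p_t/\alpha_t$ is bounded away from zero, and
\begin{equation*}
    B_0=\lim_{t\to\infty}q_tP_t=P_0\prod_{t=1}^\infty\Bigl(1+\frac{d_t}{p_t}\Bigr)^{-1}
    \ge P_0\exp\Bigl(-\frac1\varepsilon\sum_{t=1}^\infty d_t\Bigr)>0.
\end{equation*}

\begin{step}
Every equilibrium is Pareto efficient.
\end{step}

Suppose some other feasible allocation leaves nobody worse off.\footnote{As in \citet{HT26}, members of a generation are treated equally. This loses nothing. Averaging within generations preserves feasibility and, by quasi-concavity, still leaves nobody worse off than in equilibrium. The argument in the text then shows that the averages are the equilibrium bundles. By quasi-concavity and Lemma~\ref{lem:tangent}, any other weakly preferred bundle lies strictly above the budget line, so almost every member receives the equilibrium bundle.} Write the fall in the aggregate consumption of the young at date $t$ as $\theta_tP_t$, where $\theta_t$ may have either sign. By feasibility, the old at date $t$ gain at most $\theta_tP_t$. Let $\theta\coloneqq\sup_t\theta_t$.

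At the first date at which the allocations differ, the old have received no earlier compensation. Their consumption cannot fall, so that of the young must, and $\theta>0$. Nonnegative consumption requires $\theta_tp_t\le y_t$, so $\theta\le\sup_ty_t/\varepsilon<\infty$.

In old age, generation $t$ gains at most $\theta_{t+1}P_{t+1}\le\theta(P_{t+1}+r_{t+1})$. Because it is not worse off, monotonicity gives
\begin{equation}
    U(y_t-\theta_tp_t,z_t+\theta v_t)\ge U(y_t,z_t). \label{eq:key}
\end{equation}
Choose a sequence of dates, possibly constant, along which $\theta_t\to\theta$ and $(y_t,z_t,p_t,v_t)$ converges to some $(y,z,p,v)$. Then $p\ge\varepsilon$, $y\ge\theta p>0$, and $z\ge v\ge\varepsilon\inf_tn_t>0$. In the limit, \eqref{eq:euler} and \eqref{eq:key} become
\begin{equation*}
    v=p\cR(y,z),\qquad U(y-\theta p,z+\theta v)\ge U(y,z),
\end{equation*}
which contradicts Lemma~\ref{lem:tangent}.

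\begin{step}
Debt rollover.
\end{step}

Given $D_0\in(0,B_0]$, set $D_t\coloneqq D_0/q_t$ and price land at $\widetilde P_t\coloneqq P_t-D_t$. This price is positive because $q_tP_t>B_0$. Since $\widetilde P_{t+1}+r_{t+1}=R_t\widetilde P_t$, both assets earn $R_t$. Since $\widetilde P_0+D_0=P_0$, initial wealth is unchanged. Every agent therefore has the same budget set as before, and the original consumption plan is still optimal. Generation $t$ finances it by buying all the land and all the bonds, at total cost $\widetilde P_t+D_t=P_t$. All markets clear. \hfill\qedsymbol

\subsection{Proof of Corollary~\ref{cor:strict}}

Only Lemma~\ref{lem:tangent} needs a new proof. With $h$ as defined there, suppose $h(1)\ge h(0)$. Quasi-concavity gives $h(1/2)\ge h(0)$, and strict quasi-concavity on $\R_{++}^2$ then gives $h(1/4)>h(0)$. For small $\delta>0$, the bundle $(y-\theta p/4,z+\theta v/4-\delta)$ is therefore preferred to $(y,z)$. By quasi-concavity, the derivative of $U$ at $(y,z)$ toward this bundle is nonnegative. But it equals $-\delta U_2(y,z)<0$, a contradiction. \hfill\qedsymbol

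\end{document}
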